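\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem*{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{theorem}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\ca}{\mathsf{ca}}
\newcommand{\Db}{\mathsf D^{\mathsf b}}
\DeclareMathOperator{\add}{add}
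\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fgmod}{mod}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Cohomology annihilators and quasi-excellence]{The tower of cohomology annihilators,\\ strong generation, and quasi-excellence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an algebra $\Lambda$ that is module-finite over a quasi-excellent ring of finite Krull dimension, the annihilator of the functor $\Ext^n_\Lambda$ on finitely generated modules is computed, up to radical, for every $n$. The category of such modules is shown to have a strong generator, and the least number of syzygies needed is shown to be the Krull dimension of $\Lambda$. Conversely, a commutative noetherian ring whose module-finite algebras all have strong generators is quasi-excellent and of finite dimension. This extends results of Iyengar and Takahashi, of Dey, Lank and Takahashi, and of Kimura, and gives a converse to a theorem of Aoki.
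\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article addresses two questions about elements that annihilate all Ext modules of a given degree: in which degrees do such elements exist, and over which rings?

Let $R$ be a commutative noetherian ring and $\Lambda$ a \emph{noether $R$-algebra}, meaning an associative $R$-algebra that is finitely generated as an $R$-module. Let $\ca^n_R(\Lambda)$ be the ideal of elements of $R$ that annihilate $\Ext^n_\Lambda(M,N)$ for all $M,N$ in $\fgmod\Lambda$. These ideals form an ascending tower, whose union $\ca_R(\Lambda)$ is the \emph{cohomology annihilator}. A finitely generated module $G$, having $\Lambda$ as a direct summand, is a \emph{strong generator} for $\fgmod\Lambda$ if
\[
\Omega^s(\fgmod\Lambda)\subseteq |G|_m
\]
for some $s$ and $m$. This means that every $s$th syzygy is a direct summand of a module having a filtration of length $m$ with factors in $\add G$.

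Both notions are due to Iyengar and Takahashi \cite{IT}. Their main theorem \cite[Theorems 5.3 and 5.4]{IT} concerns a ring $R$ of dimension $d$ that is of finite type over a field, or is an equicharacteristic excellent local ring. It states that $\ca^{2d+1}(R)$ defines the singular locus and that $\fgmod R$ has a strong generator, with $s=d$ in the first case and $s=3d$ in the second.

There have been several advances since. Aoki \cite{Aoki} proved that $\Db(\fgmod R)$ is strongly generated when $R$ is quasi-excellent of finite dimension. Dey, Lank and Takahashi \cite{DLT} deduced that $\fgmod R$ then has a strong generator, for an unspecified $s$. Kimura \cite{Kimura} proved that $\ca^{d+1}(R)$ defines the singular locus if, in addition, $R$ is local or has a dualizing complex. In those two cases one can then take $s=d$, by \cite[Theorem 5.2]{IT}.

Our main result needs neither of Kimura's hypotheses, allows noncommutative algebras, and describes every step of the tower.

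\begin{Theorem}
Let $R$ be a quasi-excellent ring of finite Krull dimension and $\Lambda$ a non-zero noether $R$-algebra. For each $n\ge0$ one has
\[
\sqrt{\ca^n_R(\Lambda)}=\bigcap\,\{\fp\in\Supp_R\Lambda\mid \gldim\Lambda_\fp+\dim R/\fp\ge n\}\,.
\]
Moreover $\fgmod\Lambda$ has a strong generator, and the least possible $s$ is $\dim_R\Lambda$.
\end{Theorem}

This is Theorem~\ref{th:main}. For $\Lambda=R$ the formula says that $\ca^n(R)$ defines the union of the singular locus and the irreducible components of dimension at least $n$. In particular,
\[
\V(\ca^{d+1}(R))=\Sing R\qquad\text{and}\qquad \Omega^d(\fgmod R)\subseteq|G|_m
\]
for \emph{every} quasi-excellent ring of dimension $d$. The same holds for all rings that satisfy the criterion for strong generation in \cite{DLT}; see Corollary~\ref{co:commutative}. For noncommutative algebras the radicals can stabilize later than $d+1$, and Corollary~\ref{co:least} gives the exact degree. This answers, up to radical, the question in \cite[\S1]{IT} of where the tower stabilizes. In shape the formula resembles Faltings' annihilator theorem for local cohomology \cite{Faltings}.

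The hypothesis on $R$ cannot be weakened.

\begin{Theorem}
A commutative noetherian ring $R$ is quasi-excellent of finite Krull dimension if and only if $\fgmod\Lambda$ has a strong generator for every noether $R$-algebra $\Lambda$, if and only if $\ca(S)\ne0$ for every commutative domain $S$ that is module-finite over $R$.
\end{Theorem}

This is part of Theorem~\ref{th:converse}. It is a homological counterpart of Grothendieck's theorem that resolution of singularities forces quasi-excellence \cite[(7.9.5)]{EGA}. Section~\ref{se:derived} contains a version for schemes, which extends Aoki's theorem to all coherent algebras and supplies its converse.

Aoki's theorem is an input to the proofs. It is used to obtain a non-zero annihilator, in some unknown degree, over a commutative domain. The main work is to lower that degree. In Section~\ref{se:dualizing} this is done when there is a dualizing complex, by refining an argument of Kimura. In Section~\ref{se:descent} the dualizing complex is removed, by completing $R$ along the strata of a stratification and using a lifting theorem of Lyu \cite{Lyu}. The generator is built in Section~\ref{se:generators}, by the induction of \cite{DT,IT}. Our methods give no bound on $m$, and do not decide where the ideals $\ca^n_R(\Lambda)$ themselves, rather than their radicals, stabilize.

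\section{Cohomology annihilators}
\label{se:annihilators}

Throughout, $R$ is a commutative noetherian ring and $\Lambda$ is a noether $R$-algebra. Modules are right modules unless stated otherwise, and $\fgmod\Lambda$ is the category of finitely generated ones. Syzygies are taken with respect to finitely generated projective modules. We write $\V(I)$ for the set of primes containing an ideal $I$.

\begin{definition}
For each integer $n\ge0$ set
\begin{align*}
\ca^n_R(\Lambda)&:=\ann_R\Ext^{\ge n}_\Lambda(\fgmod\Lambda,\fgmod\Lambda)\,,\\
\W^n_R(\Lambda)&:=\bigcup\,\{\V(\fp)\mid \fp\in\Supp_R\Lambda\text{ and }\gldim\Lambda_\fp+\dim R/\fp\ge n\}\,.
\end{align*}
Set also $\ca_R(\Lambda):=\bigcup_n\ca^n_R(\Lambda)$ and
\[
\Sing_R\Lambda:=\{\fp\in\Spec R\mid\gldim\Lambda_\fp=\infty\}\,.
\]
The subscript is dropped for a commutative ring viewed as an algebra over itself. Taking for $R$ the center of $\Lambda$ recovers the ideals in \cite{IT}. Note that
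\[
\Sing_R\Lambda\subseteq\W^{n+1}_R(\Lambda)\subseteq\W^n_R(\Lambda)\,.
\]
\end{definition}

\begin{remark}
\label{re:basic}
We recall some elementary facts; see \cite[\S2]{IT}.
\begin{enumerate}[\quad\rm(1)]
\item An element lies in $\ca^n_R(\Lambda)$ as soon as it annihilates $\Ext^n_\Lambda(\fgmod\Lambda,\fgmod\Lambda)$. One has $\ca^0_R(\Lambda)=\ann_R\Lambda$.
\item For a multiplicatively closed subset $U$ of $R$, the image of $\ca^n_R(\Lambda)$ lies in $\ca^n_{U^{-1}R}(U^{-1}\Lambda)$. In particular, $\gldim U^{-1}\Lambda$ is finite when $U$ meets $\ca_R(\Lambda)$. Conversely, an element whose image lies in $\ca^n_{R_\fm}(\Lambda_\fm)$ for every maximal ideal $\fm$ lies in $\ca^n_R(\Lambda)$.
\item Suppose $n\ge1$ and $r$ annihilates $\Ext^n_\Lambda(M,\Omega^nM)$. Then multiplication by $r$ on $\Omega^{n-1}M$ factors through a projective module. Hence $r$ annihilates $\Ext^n_\Lambda(M,-)$ and $\Tor^\Lambda_n(M,-)$.
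\end{enumerate}
\end{remark}

\subsection*{An obstruction}
One inclusion in the main formula holds for all $R$. For $\Lambda=R$ and $n=\dim R$, compare \cite[Remark 2.7(2)]{Kimura}.

\begin{proposition}
\label{pr:lower}
For each $n\ge0$ there is an inclusion $\W^n_R(\Lambda)\subseteq\V(\ca^n_R(\Lambda))$.
\end{proposition}

\begin{proof}
In this proof $\ca^i$ means $\ca^0$ when $i<0$.

\begin{claim}
If $\fp\subsetneq\fm$ are primes, the image of $\ca^i_{R_\fm}(\Lambda_\fm)$ lies in $\ca^{i-1}_{R_\fp}(\Lambda_\fp)$.
\end{claim}

We may assume that $i\ge1$ and that $R$ is local with maximal ideal $\fm$. Pick $x\in\fm\setminus\fp$. Every finitely generated $\Lambda_\fp$-module has the form $M_\fp$ with $M\in\fgmod\Lambda$. Factoring out the $x$-power torsion, we can arrange that $x$ is a non-zerodivisor on $M$. Fix $N\in\fgmod\Lambda$ and set $E=\Ext^{i-1}_\Lambda(M,N)$. For each $t\ge1$ the module $E/x^tE$ embeds in $\Ext^i_\Lambda(M/x^tM,N)$. Therefore
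\[
\ca^i_R(\Lambda)\cdot E\subseteq\bigcap_{t\ge1}x^tE=0\,,
\]
and localizing at $\fp$ proves the claim.

Now let $\fp\in\Supp_R\Lambda$ be a prime that does not contain $\ca^n_R(\Lambda)$. Given a chain of primes of length $e$ ascending from $\fp$, the claim shows that $\ca^{n-e}_{R_\fp}(\Lambda_\fp)$ is the unit ideal. As $\Lambda_\fp\ne0$, this forces $\gldim\Lambda_\fp<n-e$. Hence $\gldim\Lambda_\fp+\dim R/\fp<n$.
\end{proof}

\subsection*{Completions}
In the rest of this section $R$ is local with maximal ideal $\fm$, and $(-)^\vee$ denotes Matlis duality. For a complex $F$ of $\Lambda$-modules and a $\Lambda$-module $L$ of finite length, adjunction gives
\[
\HH^j(\Hom_\Lambda(F,L))\cong\HH_j(F\otimes_\Lambda L^\vee)^\vee\,.
\]
The next lemma reduces questions on finitely generated modules to this case.

\begin{lemma}
\label{le:artin-rees}
Let $F$ be a complex of finitely generated projective $\Lambda$-modules and $N\in\fgmod\Lambda$. For each $j$ the natural map below is injective:
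\[
\HH^j(\Hom_\Lambda(F,N))\longrightarrow\prod_{t\ge1}\HH^j(\Hom_\Lambda(F,N/\fm^tN))\,.
\]
\end{lemma}

\begin{proof}
Set $X=\Hom_\Lambda(F,N)$, so that $\Hom_\Lambda(F,N/\fm^tN)=X/\fm^tX$. Let $Z\subseteq X^j$ be the module of cocycles. For each $t$, a class in the kernel has a representative in $Z\cap\fm^tX^j$. By the Artin--Rees lemma the class lies in $\bigcap_t\fm^t\HH^j(X)$, which is zero.
\end{proof}

For $\Lambda=R$, the following equality is known up to radical \cite[Lemma 2.2]{Kimura}.

\begin{proposition}
\label{pr:completion}
Set $\widehat\Lambda=\Lambda\otimes_R\widehat R$. For each $n\ge0$ one has $\ca^n_R(\Lambda)=R\cap\ca^n_{\widehat R}(\widehat\Lambda)$.
\end{proposition}

\begin{proof}
Faithful flatness gives the inclusion $\supseteq$, and also the case $n=0$. Fix $n\ge1$ and $r\in\ca^n_R(\Lambda)$. By Remark~\ref{re:basic}(3), the element $r$ annihilates $\Tor^\Lambda_n(M,-)$ for finitely generated $M$. It does so for all $\Lambda$-modules $M$, because Tor commutes with filtered colimits.

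Let $M,L$ be in $\fgmod\widehat\Lambda$, with $L$ of finite length. Since $\widehat\Lambda\otimes_\Lambda L^\vee\cong L^\vee$, flat base change gives
\[
\Ext^n_{\widehat\Lambda}(M,L)\cong\Tor_n^{\widehat\Lambda}(M,L^\vee)^\vee\cong\Tor^\Lambda_n(M,L^\vee)^\vee\,.
\]
Thus $r$ annihilates this module. By Lemma~\ref{le:artin-rees}, it then annihilates $\Ext^n_{\widehat\Lambda}(M,N)$ for every $N\in\fgmod\widehat\Lambda$.
\end{proof}

\section{Dualizing complexes}
\label{se:dualizing}

In this section $A$ is a commutative noetherian ring with a dualizing complex $D$, and $\Gamma$ is a noether $A$-algebra. By \cite[Chapter V, \S7]{RD}, we can take $D$ to be a bounded complex with
\[
D^l=\bigoplus_{\delta(\fm)=l}E(A/\fm)\,.
\]
Here $\fm$ runs over prime ideals, $E(-)$ denotes the injective hull, and the function $\delta\colon\Spec A\to\mathbb Z$ satisfies $\delta(\fm)-\delta(\fp)=\dim(A/\fp)_\fm$ whenever $\fp\subseteq\fm$.

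The idea of finding annihilators of $\Ext_A(-,A)$ from a projective resolution of $D$ is Kimura's \cite[Proposition 2.3]{Kimura}. He uses a single cokernel in the resolution, which handles the degree $\dim A+1$. We use a different cokernel for each term of $D$, and compare its support with the function $\delta$.

\begin{proposition}
\label{pr:key}
Fix $n\ge0$ and a prime $\fq$ of $A$ not in $\W^n_A(\Gamma)$. There is an element $s\in A\setminus\fq$ such that $s\Ext^n_\Gamma(M,\Gamma)=0$ for all $M\in\fgmod\Gamma$.
\end{proposition}

\begin{proof}
The complex $\Hom_A(\Gamma,D)$ of left $\Gamma$-modules is bounded and has finitely generated homology. Choose a quasi-isomorphism $F\to\Hom_A(\Gamma,D)$, where the $F_j$ are finitely generated projective left $\Gamma$-modules and $F_j=0$ for $j\ll0$. By biduality, $\Hom_A(F,D)$ is a bounded below complex of injective right $\Gamma$-modules quasi-isomorphic to $\Gamma$. Hence
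\begin{equation}
\label{eq:duality}
\Ext^i_\Gamma(M,\Gamma)\cong\HH^i(\Hom_A(M\otimes_\Gamma F,D))\quad\text{for all $i$.}
\end{equation}

For each $j$ let $\pi_j\colon F_j\to C_j$ be the cokernel of the differential $\partial_{j+1}\colon F_{j+1}\to F_j$. It is a cocycle in $\Hom_{\Gamma^{\mathrm{op}}}(F,C_j)$. Let $J_j\subseteq A$ be the annihilator of its cohomology class. These ideals have two properties:
\begin{enumerate}[\quad\rm(a)]
\item $J_j$ annihilates $\HH_j(M\otimes_\Gamma F)$ for every $M$.
\item If $\fp\in\V(J_j)$, then $\Gamma_\fp\neq0$ and $\gldim\Gamma_\fp\ge j+\delta(\fp)$.
\end{enumerate}

For (a), let $r\in J_j$, so that $r\pi_j=h\partial_j$ for some $h\colon F_{j-1}\to C_j$. If $z\in M\otimes_\Gamma F_j$ is a cycle, then $rz$ is in the kernel of $M\otimes\pi_j$. By right exactness this kernel consists of the boundaries.

For (b), the constructions localize, so we may assume that $A$ is local with maximal ideal $\fp$ and that the class of $\pi_j$ is non-zero. Lemma~\ref{le:artin-rees} gives a left $\Gamma$-module $L$ of finite length with $\HH^j(\Hom_{\Gamma^{\mathrm{op}}}(F,L))\ne0$. Thus $\HH_j(M\otimes_\Gamma F)\ne0$ for $M=L^\vee$. The terms of $M\otimes_\Gamma F$ have finite length, so they admit no non-zero maps to $D^l$ unless $l=\delta(\fp)$. Now \eqref{eq:duality} yields
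\[
\Ext^{j+\delta(\fp)}_\Gamma(M,\Gamma)\cong\HH_j(M\otimes_\Gamma F)^\vee\ne0\,,
\]
and (b) follows.

Next fix an integer $l$ and set $J=J_{n-l}$. Let $J'$ be the preimage in $A$ of $JA_\fq$, and choose $s_l\in A\setminus\fq$ with $s_lJ'\subseteq J$.

\begin{claim}
No prime $\fm$ with $\delta(\fm)=l$ contains $J'$.
\end{claim}

If one did, there would be a minimal prime $\fp$ of $J'$ with $\fp\subseteq\fm$. Since $A/J'$ embeds in $A_\fq/JA_\fq$, one has $\fp\subseteq\fq$. By (b),
\[
\gldim\Gamma_\fp+\dim A/\fp\ \ge\ \big(n-l+\delta(\fp)\big)+\big(\delta(\fm)-\delta(\fp)\big)\ =\ n\,.
\]
This contradicts the hypothesis on $\fq$, and proves the claim.

It follows that $s_l\in JA_\fm$ whenever $\delta(\fm)=l$. As $E(A/\fm)$ is an $A_\fm$-module, $s_l$ annihilates $(0:_{D^l}J)$. By (a), it therefore annihilates
\[
\Hom_A(\HH_{n-l}(M\otimes_\Gamma F),D^l)\quad\text{for every $M$.}
\]
Filtering $D$ by its subcomplexes $D^{\ge l}$ in \eqref{eq:duality} gives a finite filtration of $\Ext^n_\Gamma(M,\Gamma)$. Its factors are subquotients of the modules just displayed, one for each $l$ with $D^l\neq0$. The product of the corresponding elements $s_l$ has the required property.
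\end{proof}

\begin{corollary}
\label{co:dualizing}
For each $n\ge0$ one has $\V(\ca^n_A(\Gamma))\subseteq\V(\ca_A(\Gamma))\cup\W^n_A(\Gamma)$.
\end{corollary}

\begin{proof}
Let $\fq$ be a prime outside the set on the right. There exist $c\ge n$ and $a\in\ca^c_A(\Gamma)\setminus\fq$. For each $i\ge n$ one has $\fq\notin\W^i_A(\Gamma)$, so Proposition~\ref{pr:key} provides $t_i\notin\fq$ annihilating $\Ext^i_\Gamma(\fgmod\Gamma,\Gamma)$. An exact sequence $0\to\Omega N\to P\to N\to0$ in $\fgmod\Gamma$, with $P$ projective, induces exact sequences
\[
\Ext^i_\Gamma(M,P)\longrightarrow\Ext^i_\Gamma(M,N)\longrightarrow\Ext^{i+1}_\Gamma(M,\Omega N)\,.
\]
Hence $t_i\,\ca^{i+1}_A(\Gamma)\subseteq\ca^i_A(\Gamma)$, and so $t_n\cdots t_{c-1}a$ lies in $\ca^n_A(\Gamma)\setminus\fq$.
\end{proof}

\section{Ascent and descent}
\label{se:descent}

Even an excellent ring need not have a dualizing complex; see \cite{Lyu}. In this section Corollary~\ref{co:dualizing} is extended to rings $R$ satisfying the following condition.
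\begin{enumerate}
\item[$(*)$] Either $R$ is local, or $\dim R$ is finite and for each prime $\fp$ there is an $f\notin\fp$ such that $(R/\fp)_f$ is Gorenstein.
\end{enumerate}
Quasi-excellent rings of finite dimension satisfy $(*)$, because the regular locus of each $R/\fp$ is open and non-empty.

We use the lifting theorem of Lyu \cite{Lyu}: \emph{if a commutative noetherian ring $A$ is $I$-adically complete and $A/I$ has a dualizing complex, then $A$ has a dualizing complex.}

\begin{lemma}
\label{le:cover}
If $R$ satisfies $(*)$, there is a faithfully flat homomorphism $R\to A$ of commutative noetherian rings with the following properties.
\begin{enumerate}[\quad\rm(1)]
\item $A$ has a dualizing complex.
\item For each maximal ideal $\fn$ of $A$, the map $R_{\fn\cap R}\to A_\fn$ induces an isomorphism on completions.
\end{enumerate}
\end{lemma}

\begin{proof}
When $R$ is local take $A=\widehat R$. Otherwise, for each prime $\fp$ choose $f$ as in $(*)$, and let $A(\fp)$ be the $\fp$-adic completion of $R_f$. The ring $(R/\fp)_f$ is Gorenstein of finite dimension, so $A(\fp)$ has a dualizing complex by Lyu's theorem.

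The ring $A(\fp)$ is flat over $R$, its maximal ideals contain $\fp$, and $A(\fp)/\fp^tA(\fp)\cong(R/\fp^t)_f$ for all $t$. Hence it satisfies (2), and the image of its spectrum contains $\V(\fp)\setminus\V(f)$. By noetherian induction, finitely many of these sets cover $\Spec R$. Let $A$ be the product of the corresponding rings $A(\fp)$.
\end{proof}

The fibers of $R\to A$ can have positive dimension, so the local global dimensions can go up. The next result bounds the increase.

\begin{lemma}
\label{le:gldim}
Let $(R,\fm,k)\to(A,\fn,l)$ be a flat local homomorphism of noetherian local rings. Assume that $\Lambda\ne0$ and that $\Gamma:=\Lambda\otimes_RA$ has finite global dimension. Then
\[
\gldim\Gamma\le\gldim\Lambda+\dim A/\fm A\,.
\]
\end{lemma}

\begin{proof}
Set $h=\gldim\Gamma$ and choose $M,N\in\fgmod\Gamma$ with $\Ext^h_\Gamma(M,N)\ne0$. Let $M'$ be the quotient of $M$ by its largest submodule of finite length. Some $x\in\fn$ acts injectively on $M'$, and so it acts surjectively on $\Ext^h_\Gamma(M',N)$. This module is zero by Nakayama's lemma. It follows that $\Ext^h_\Gamma(T,N)\ne0$ for some simple $\Gamma$-module $T$.

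Consider the right $\Lambda$-module $S=\Hom_k(\Lambda/\fm\Lambda,k)$. Then $S\otimes_kl$ is the $l$-dual of the finite dimensional algebra $\Gamma/\fn\Gamma$, so $T$ embeds in it. Set $B=A/\fm A$ and let $\boldsymbol y=y_1,\dots,y_e$ be a maximal $B$-regular sequence in $\fn$. Then $l$ embeds in $B/\boldsymbol yB$, and so $T$ embeds in the $\Gamma$-module
\[
Y:=S\otimes_k(B/\boldsymbol yB)\,.
\]
Since $\Ext^{h+1}_\Gamma(Y/T,N)=0$, one gets $\Ext^h_\Gamma(Y,N)\ne0$.

On the other hand $S\otimes_RA=S\otimes_kB$ is free over $B$. Thus $\boldsymbol y$ is a regular sequence on it, with quotient $Y$. Using also that $A$ is flat over $R$, one obtains
\[
h\le\pd_\Gamma Y\le\pd_\Gamma(S\otimes_RA)+e\le\pd_\Lambda S+e\le\gldim\Lambda+\dim B\,.\qedhere
\]
\end{proof}

The next theorem shows that the radical of the cohomology annihilator determines the radicals of all the ideals in the tower. When $\Lambda=R$ is local or has a dualizing complex, and $n=\dim R+1$, it is \cite[Theorem 2.5]{Kimura}.

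\begin{theorem}
\label{th:tower}
If $R$ satisfies $(*)$, then for each noether $R$-algebra $\Lambda$ and each $n\ge0$ there is an equality
\[
\V(\ca^n_R(\Lambda))=\V(\ca_R(\Lambda))\cup\W^n_R(\Lambda)\,.
\]
\end{theorem}

\begin{proof}
The inclusion $\supseteq$ follows from Proposition~\ref{pr:lower}. Fix a prime $\fq$ outside the set on the right, and an element $a\in\ca^c_R(\Lambda)\setminus\fq$ for some $c$. Let $R\to A$ be as in Lemma~\ref{le:cover} and set $\Gamma=\Lambda\otimes_RA$.

Property (2) in that lemma has two consequences. First,
\begin{equation}
\label{eq:dimension}
\dim A/\fp A\le\dim R/\fp\quad\text{for each $\fp\in\Spec R$,}
\end{equation}
as one sees by completing at the maximal ideals of $A$. Second, $a$ lies in $\ca^c_A(\Gamma)$. Indeed, let $\fn$ be a maximal ideal of $A$ and $\fm=\fn\cap R$. The algebras $\Lambda_\fm$ and $\Gamma_\fn$ have the same completion, so two applications of Proposition~\ref{pr:completion} show that $a$ lies in $\ca^c_{A_\fn}(\Gamma_\fn)$. Now use Remark~\ref{re:basic}(2).

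Let $\fQ$ be a prime of $A$ with $\fQ\cap R\subseteq\fq$. As $a\notin\fQ$, one has $\fQ\notin\V(\ca_A(\Gamma))$. Let $\fP\subseteq\fQ$ be a prime in $\Supp_A\Gamma$ and set $\fp=\fP\cap R$; thus $\fp\subseteq\fq$ and $\Lambda_\fp\ne0$. Since $a\notin\fP$, the global dimension of $\Gamma_\fP$ is finite. Lemma~\ref{le:gldim} and \eqref{eq:dimension} give
\begin{align*}
\gldim\Gamma_\fP+\dim A/\fP
&\le\gldim\Lambda_\fp+\dim(A/\fp A)_\fP+\dim A/\fP\\
&\le\gldim\Lambda_\fp+\dim A/\fp A\\
&\le\gldim\Lambda_\fp+\dim R/\fp\ <\ n\,.
\end{align*}
Thus $\fQ\notin\W^n_A(\Gamma)$. By Corollary~\ref{co:dualizing}, the prime $\fQ$ does not contain $\ca^n_A(\Gamma)$.

We have shown that the ring $(A/\ca^n_A(\Gamma))\otimes_RR_\fq$ has no prime ideals. Hence some $s\in R\setminus\fq$ maps into $\ca^n_A(\Gamma)$. For $M,N\in\fgmod\Lambda$, this element annihilates
\[
\Ext^n_\Gamma(M\otimes_RA,N\otimes_RA)\cong\Ext^n_\Lambda(M,N)\otimes_RA\,.
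\]
By faithful flatness $s\in\ca^n_R(\Lambda)$, so $\fq\notin\V(\ca^n_R(\Lambda))$.
\end{proof}

\section{Generators for module categories}
\label{se:generators}

For $G\in\fgmod\Lambda$, the subcategory $|G|_m$ consists of the direct summands of modules that have a filtration of length $m$ with factors in $\add G$. Following Dao and Takahashi \cite{DT}, a class of modules has \emph{finite size} if it is contained in some $|G|_m$. Thus $\fgmod\Lambda$ has a strong generator precisely when $\Omega^s(\fgmod\Lambda)$ has finite size for some $s$.

Having finite size is not affected by projective summands. If two classes have finite size, then so do their union, the class of their direct summands, and the class of extensions of a module in one by a module in the other. If $\mathcal X$ has finite size then so does $\Omega\mathcal X$, by the horseshoe lemma. We also need a change of rings result; compare \cite[Proposition 5.3]{DT}.

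\begin{lemma}
\label{le:quotient}
Let $\Lambda'$ be a quotient ring of $\Lambda$. If $\Omega^s_{\Lambda'}(\fgmod\Lambda')$ has finite size over $\Lambda'$, then $\Omega^s_\Lambda(\fgmod\Lambda')$ has finite size over $\Lambda$.
\end{lemma}

\begin{proof}
We prove by induction on $j\le s$ that $\Omega^j_\Lambda\Omega^{s-j}_{\Lambda'}(\fgmod\Lambda')$ has finite size. The case $j=0$ follows by restriction of scalars. Given $M\in\fgmod\Lambda'$, choose surjections $P\to P'\to M$ with $P\in\add\Lambda$ and $P'\in\add\Lambda'$. The kernels form an exact sequence $0\to\Omega_\Lambda P'\to\Omega_\Lambda M\to\Omega_{\Lambda'}M\to0$. The horseshoe lemma then gives an exact sequence
\[
0\longrightarrow\Omega^{j+1}_\Lambda P'\longrightarrow\Omega^{j+1}_\Lambda M\longrightarrow\Omega^j_\Lambda\Omega_{\Lambda'}M\longrightarrow0\,.
\]
As $M$ runs over $\Omega^{s-j-1}_{\Lambda'}(\fgmod\Lambda')$, the outer terms run over classes of finite size. This is the induction step.
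\end{proof}

The induction in the next proof is that of \cite[Theorem 5.7]{DT} and \cite[Theorems 5.1 and 5.2]{IT}. To reach the $d$th syzygy, \cite[Theorem 5.2]{IT} assumes that annihilators exist in the lowest possible degree. Theorem~\ref{th:tower} makes that assumption unnecessary.

\begin{theorem}
\label{th:generator}
Assume that $R$ satisfies $(*)$ and $\Lambda\neq0$, and set $d=\dim_R\Lambda$. If $\ca_R(\Lambda/P)\ne\ann_R(\Lambda/P)$ for each prime ideal $P$ of $\Lambda$, then $\Omega^d(\fgmod\Lambda)$ has finite size and
\[
\V(\ca^n_R(\Lambda))=\W^n_R(\Lambda)\quad\text{for all $n\ge0$.}
\]
Moreover $\V(\ca_R(\Lambda))=\Sing_R\Lambda$.
\end{theorem}

\begin{proof}
The hypothesis passes to quotient rings of $\Lambda$. We prove the first assertion by induction on $d$.

Suppose first that $\Lambda$ is a prime ring. Then $\fp:=\ann_R\Lambda$ is a prime ideal, elements of $R\setminus\fp$ are non-zerodivisors on $\Lambda$, and $\Lambda_\fp$ is simple artinian. If $d=0$, then $\Lambda=\Lambda_\fp$ and $\fgmod\Lambda=\add\Lambda$. Assume $d\ge1$. The prime $\fp$ is the least element of $\Supp_R\Lambda$ and $\gldim\Lambda_\fp+\dim R/\fp=d$, so $\fp\notin\W^{d+1}_R(\Lambda)$. By hypothesis $\fp\notin\V(\ca_R(\Lambda))$. Theorem~\ref{th:tower} thus provides an element
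\[
a\in\ca^{d+1}_R(\Lambda)\setminus\fp\,.
\]
The ring $\Lambda'=\Lambda/a\Lambda$ is zero or has dimension less than $d$. By the induction hypothesis, $\Omega^{d-1}_{\Lambda'}(\fgmod\Lambda')$ has finite size over $\Lambda'$, and hence over $\Lambda$.

Fix $M\in\fgmod\Lambda$ and set $N=\Omega^d_\Lambda M$. Since $a$ is a non-zerodivisor on $\Lambda$ and on $\Omega_\Lambda M$, a projective resolution of $\Omega_\Lambda M$ remains a resolution modulo $a$. Thus $N/aN$ is in $\Omega^{d-1}_{\Lambda'}(\fgmod\Lambda')$. The element $a$ annihilates $\Ext^1_\Lambda(N,\Omega_\Lambda N)$ and is a non-zerodivisor on $N$. This implies that $N\oplus\Omega_\Lambda N$ is a syzygy of $N/aN$ over $\Lambda$; see \cite[Remark 2.12]{IT}. So $N$ is a direct summand of a module in $\Omega_\Lambda\Omega^{d-1}_{\Lambda'}(\fgmod\Lambda')$, a class of finite size. This settles the prime case.

In general, as $\Lambda$ is noetherian there are prime ideals $P_1,\dots,P_r$ with $P_1\cdots P_r=0$. Each $M\in\fgmod\Lambda$ has the filtration $M\supseteq MP_1\supseteq MP_1P_2\supseteq\cdots\supseteq0$, whose $i$th factor is a $\Lambda/P_i$-module. Since $\dim_R\Lambda/P_i\le d$, the prime case and Lemma~\ref{le:quotient} show that each $\Omega^d_\Lambda(\fgmod\Lambda/P_i)$ has finite size. By the horseshoe lemma so does $\Omega^d_\Lambda(\fgmod\Lambda)$. This completes the induction.

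Say $\Omega^d(\fgmod\Lambda)\subseteq|G|_m$. We now argue as in \cite[Theorem 4.3]{IT}. Let $\fq\notin\Sing_R\Lambda$ and choose $g\ge1$ with $\gldim\Lambda_\fq<g$. Some $s\notin\fq$ annihilates $\Ext^g_\Lambda(G,\Omega^gG)$, and hence $\Ext^g_\Lambda(G,-)$. Then $s^m$ annihilates $\Ext^g_\Lambda(X,-)$ for all $X\in|G|_m$, so $s^m\in\ca^{d+g}_R(\Lambda)$. Together with Remark~\ref{re:basic}(2), this gives $\V(\ca_R(\Lambda))=\Sing_R\Lambda$. This set is contained in $\W^n_R(\Lambda)$, so Theorem~\ref{th:tower} gives the remaining equality.
\end{proof}

A standard argument with local cohomology shows that fewer syzygies never suffice.

\begin{proposition}
\label{pr:sharp}
If $\Omega^s(\fgmod\Lambda)$ has finite size, then $s\ge\dim_R\Lambda$.
\end{proposition}

\begin{proof}
The hypothesis localizes, so assume that $R$ is local with maximal ideal $\fm$ and that $\Omega^s(\fgmod\Lambda)\subseteq|G|_m$. For $X\in\fgmod\Lambda$ let $\fa_i(X)$ be the annihilator in $\widehat R$ of $\HH^i_\fm(X)$. By local duality $\dim\widehat R/\fa_i(X)\le i$; see \cite[Theorem 8.1.1]{BH}.

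Let $P$ be a resolution of $M\in\fgmod\Lambda$ by finitely generated projective modules. The ideal $\fa_s(G)^m$ annihilates $\HH^s_\fm(\Omega^sM)$, and there are exact sequences
\[
\HH^i_\fm(P_i)\longrightarrow\HH^i_\fm(\Omega^iM)\longrightarrow\HH^{i+1}_\fm(\Omega^{i+1}M)\,.
\]
Hence $\fb:=\fa_0(\Lambda)\cdots\fa_{s-1}(\Lambda)\,\fa_s(G)^m$ annihilates $\HH^0_\fm(M)$. Taking $M=\Lambda/\fm^t\Lambda$ for all $t$ gives $\fb\widehat\Lambda=0$. Therefore $\dim_R\Lambda\le\dim\widehat R/\fb\le s$.
\end{proof}

\section{Quasi-excellent rings}
\label{se:excellent}

Recall that $R$ is \emph{quasi-excellent} if the formal fibers of its local rings are geometrically regular and the regular locus of each finitely generated commutative $R$-algebra is open. This property passes to finitely generated commutative algebras, and complete local rings have it; see \cite[\S34]{Matsumura}. From now on, domains are commutative. We use the following results.

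\begin{enumerate}[\quad\rm(A)]
\item If $S$ is quasi-excellent of finite Krull dimension, then $\Db(\fgmod S)$ has a strong generator \cite[Main Theorem]{Aoki}.
\item If $S$ is commutative noetherian and $\Db(\fgmod S/\fp)$ has a strong generator for every prime $\fp$, then $\ca(S/\fp)\ne0$ for every $\fp$. This is part of the main theorem of \cite{DLT}, where it is deduced from work of Elagin and Lunts.
\end{enumerate}

\begin{lemma}
\label{le:prime}
If $R$ is quasi-excellent of finite Krull dimension and $\Lambda$ is a prime ring, then $\ca_R(\Lambda)\ne\ann_R\Lambda$.
\end{lemma}

\begin{proof}
Set $\fp=\ann_R\Lambda$. The center $Z$ of $\Lambda$ is a domain and a module-finite extension of $R/\fp$. By (A) and (B), one has $\ca^n(Z)\ne0$ for some $n\ge1$.

Let $K$ be the field of fractions of $Z$. The $K$-algebra $\Lambda\otimes_ZK$ is central simple, hence separable. Therefore the noether different $\mathfrak N\subseteq Z$ of $\Lambda$ over $Z$ is non-zero, by \cite[Lemma 3.5]{IT}. The ideal $I=\ann_Z\Ext^1_Z(\Lambda,\Omega_Z\Lambda)$ is also non-zero, being the annihilator of a finitely generated torsion module. For $M,N\in\fgmod\Lambda$ and $X=\Omega^{n-1}_\Lambda M$, Lemmas 3.3 and 3.2 of \cite{IT} give, respectively,
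\begin{gather*}
I^{n-1}\ca^n(Z)\subseteq\ann_Z\Ext^1_Z(X,N)\,,\\
\mathfrak N\cdot\ann_Z\Ext^1_Z(X,N)\subseteq\ann_Z\Ext^1_\Lambda(X,N)\,.
\end{gather*}
Thus $\ca^n_Z(\Lambda)$ contains the non-zero ideal $\mathfrak N I^{n-1}\ca^n(Z)$. Since $Z$ is a domain integral over $R/\fp$, this ideal contains a non-zero element of $R/\fp$.
\end{proof}

\begin{theorem}
\label{th:main}
Let $R$ be a quasi-excellent ring of finite Krull dimension and $\Lambda$ a non-zero noether $R$-algebra.
\begin{enumerate}[\quad\rm(1)]
\item One has $\V(\ca^n_R(\Lambda))=\W^n_R(\Lambda)$ for each $n\ge0$, and $\V(\ca_R(\Lambda))=\Sing_R\Lambda$.
\item There exist $G\in\fgmod\Lambda$ and $m$ with $\Omega^s(\fgmod\Lambda)\subseteq|G|_m$ if and only if $s\ge\dim_R\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
The ring $R$ satisfies $(*)$, and Lemma~\ref{le:prime} applies to $\Lambda/P$ for each prime ideal $P$. Both statements now follow from Theorem~\ref{th:generator} and Proposition~\ref{pr:sharp}.
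\end{proof}

\begin{corollary}
\label{co:least}
In the setting of Theorem~\ref{th:main}, the ideal $\ca^n_R(\Lambda)$ defines $\Sing_R\Lambda$ if and only if
\[
n>\sup\{\gldim\Lambda_\fp+\dim R/\fp\mid\fp\in\Supp_R\Lambda\setminus\Sing_R\Lambda\}\,,
\]
and this holds for all large $n$.
\end{corollary}

\begin{proof}
The set $\Sing_R\Lambda$ is closed, so the inequality is equivalent to $\W^n_R(\Lambda)=\Sing_R\Lambda$. For large $n$ one has $\ca^n_R(\Lambda)=\ca_R(\Lambda)$, as $R$ is noetherian.
\end{proof}

\begin{example}
Let $k$ be an algebraically closed field, $R$ an affine domain of dimension $d$ over $k$, and $B$ a finite dimensional $k$-algebra of finite global dimension $g$. For $\Lambda=B\otimes_kR$ one has $\gldim\Lambda_\fp=g+\gldim R_\fp$. Hence $\ca^n_R(\Lambda)$ is zero for $n\le d+g$, and defines $\Sing R$ for $n>d+g$. Thus the degree in Corollary~\ref{co:least} is not bounded in terms of $d$, although the number of syzygies is always $d$.
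\end{example}

\subsection*{Commutative rings}
Under the hypothesis of the next result, the finiteness of $d$ and the existence of some strong generator are proved in \cite{DLT}. What is added is the optimal number of syzygies and the formula for the annihilators.

\begin{corollary}
\label{co:commutative}
Assume $\ca(R/\fp)\ne0$ for each prime $\fp$; for example, that $R$ is quasi-excellent of finite dimension. Then $d:=\dim R$ is finite, $\Omega^d(\fgmod R)$ has finite size, and for each $n\ge0$ one has
\[
\V(\ca^n(R))=\Sing R\ \cup\bigcup_{\substack{\fp\text{ minimal}\\ \dim R/\fp\ge n}}\V(\fp)\,.
\]
In particular, $\V(\ca^{d+1}(R))=\Sing R$.
\end{corollary}

\begin{proof}
If $0\ne a\in\ca^c(R/\fp)$, then $(R/\fp)_a$ is regular, and $\dim R/\fp<c$ by Proposition~\ref{pr:lower}. As $R$ has finitely many minimal primes, $d$ is finite. So $(*)$ holds and Theorem~\ref{th:generator} applies.

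It remains to identify $\W^n(R)$ with the set on the right, which it clearly contains. Let $\fp'$ be a prime with $\gldim R_{\fp'}+\dim R/\fp'\ge n$. If $\fp'\in\Sing R$, then $\V(\fp')\subseteq\Sing R$. If not, $\fp'$ contains a unique minimal prime $\fp$, and $\dim R/\fp\ge\dim R_{\fp'}+\dim R/\fp'\ge n$.
\end{proof}

\subsection*{The converse}
Cohomology annihilators detect the formal fibers, in the following way.

\begin{lemma}
\label{le:fiber}
Let $S$ be a domain that is module-finite over $R$, with field of fractions $L$. If $\ca(S)\ne0$, then $L\otimes_R\widehat{R_\fm}$ is regular for every prime $\fm$ of $R$ containing $\ann_RS$.
\end{lemma}

\begin{proof}
Pick $0\ne a\in\ca^n(S)$. The ring $T=S\otimes_R\widehat{R_\fm}$ is the product of the completions of $S_\fm$ at its finitely many maximal ideals. So $a\in\ca^n(T)$, by Remark~\ref{re:basic}(2) and Proposition~\ref{pr:completion}. The ring $L\otimes_R\widehat{R_\fm}=L\otimes_ST$ is a localization of $T$ in which $a$ is invertible, so it has finite global dimension.
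\end{proof}

\begin{theorem}
\label{th:converse}
For a commutative noetherian ring $R$ the following are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item $R$ is quasi-excellent and of finite Krull dimension.
\item $\fgmod\Lambda$ has a strong generator for each noether $R$-algebra $\Lambda$.
\item $\Db(\fgmod\Lambda)$ has a strong generator for each noether $R$-algebra $\Lambda$.
\item $\Db(\fgmod S)$ has a strong generator for each domain $S$ module-finite over $R$.
\item $\ca(S)\ne0$ for each domain $S$ module-finite over $R$.
\end{enumerate}
When $R$ contains $\mathbb Q$, it suffices to check \textup{(4)} or \textup{(5)} for the rings $S=R/\fp$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) is Theorem~\ref{th:main}. A strong generator for $\fgmod\Lambda$ is one for $\Db(\fgmod\Lambda)$, by \cite[Corollary 4.6 and Lemma 7.1]{IT}, so (2)$\Rightarrow$(3). The implication (3)$\Rightarrow$(4) is trivial, and (4)$\Rightarrow$(5) follows from (B).

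(5)$\Rightarrow$(1). The dimension of $R$ is finite by Corollary~\ref{co:commutative}. Let $\fp$ be a prime and $L$ a finite purely inseparable extension of its residue field $k(\fp)$. Choose a module-finite extension $R/\fp\subseteq S$ with field of fractions $L$, taking $S=R/\fp$ when $L=k(\fp)$.

By Lemma~\ref{le:fiber}, the ring $L\otimes_R\widehat{R_\fm}$ is regular for every prime $\fm\supseteq\fp$. Geometric regularity can be tested on finite purely inseparable extensions, so all formal fibers of $R$ are geometrically regular.

Moreover $S_a$ is regular for any $0\ne a\in\ca(S)$, so the regular locus of $S$ contains a non-empty open set. By a theorem of Nagata \cite[(32.B), Theorem 73]{Matsumura}, the existence of such an $S$ for every $\fp$ and $L$ implies that all finitely generated commutative $R$-algebras have open regular locus. Thus $R$ is quasi-excellent.

When $\mathbb Q\subseteq R$ one always has $L=k(\fp)$, so only the rings $R/\fp$ are used in (4)$\Rightarrow$(5)$\Rightarrow$(1).
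\end{proof}

So for $\mathbb Q$-algebras the criterion of \cite{DLT} holds exactly for the quasi-excellent rings of finite dimension. In general it is weaker, as a non-excellent discrete valuation ring shows. For local rings it can be identified in every characteristic.

\begin{theorem}
Let $R$ be a local ring. One has $\ca(R/\fp)\ne0$ for every prime $\fp$ if and only if the fibers of $R\to\widehat R$ are regular rings. In that case the conclusions of Corollary~\ref{co:commutative} hold.
\end{theorem}

\begin{proof}
The ``only if'' part is Lemma~\ref{le:fiber}. Assume the fibers are regular and set $S=R/\fp$. Then no prime in $\Sing\widehat S$ lies over the zero ideal of $S$. Theorem~\ref{th:main} gives $\Sing\widehat S=\V(\ca(\widehat S))$, so $\ca(\widehat S)$ contains a non-zero element of $S$. By Proposition~\ref{pr:completion} this element lies in $\ca(S)$.
\end{proof}

\section{Derived categories of schemes}
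\label{se:derived}

In the result below, (1)$\Rightarrow$(3) is Aoki's theorem \cite{Aoki}. Cases of (1)$\Rightarrow$(2) were known, notably for Azumaya algebras, by De Deyn, Lank and Manali Rahul \cite{DLM}; for algebras of finite type over a perfect field see also \cite{ELS}. We use the Zariski descent theorem of \cite{DLM}: \emph{for a coherent algebra $\mathcal A$ on a separated noetherian scheme, $\Db_{\mathrm{coh}}(\mathcal A)$ has a strong generator if and only if $\Db_{\mathrm{coh}}(\mathcal A|_U)$ has one for each affine open subset $U$.}

\begin{corollary}
For a separated noetherian scheme $X$ the following are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item $X$ is quasi-excellent and of finite dimension.
\item $\Db_{\mathrm{coh}}(\mathcal A)$ has a strong generator for each coherent $\mathcal O_X$-algebra $\mathcal A$.
\item $\Db_{\mathrm{coh}}(Y)$ has a strong generator for each scheme $Y$ finite over $X$.
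\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{th:converse} and Zariski descent give (1)$\Rightarrow$(2). For (2)$\Rightarrow$(3), let $\mathcal A$ be the direct image of $\mathcal O_Y$.

Assume (3). Let $\Spec R$ be an affine open subset of $X$ and $S$ a domain module-finite over $R$. The morphism $\Spec S\to X$ is quasi-finite and separated. By Zariski's main theorem, $\Spec S$ is an open subscheme of a scheme $Y$ finite over $X$. The restriction functor $\Db_{\mathrm{coh}}(Y)\to\Db(\fgmod S)$ is essentially surjective, so $\Db(\fgmod S)$ has a strong generator. By Theorem~\ref{th:converse}, the ring $R$ is quasi-excellent of finite dimension. Since $X$ has a finite affine open cover, (1) follows.
\end{proof}

\end{document}
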